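\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\SWAP}{SWAP}
\newcommand{\eI}{\epsilon_{\rm I}}
\newcommand{\eS}{\epsilon_{\rm SW}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A sharp entanglement bound and approximate emergent symmetries in hadron scatterings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $S$-wave $S$-matrix of two distinguishable spin-$s$ particles generates no entanglement only if it is an Identity or a SWAP gate. We strengthen this condition to a sharp inequality for all spins and all phase shifts. If $\epsilon$ is the normalized infidelity to the nearer gate, the entanglement power obeys $E\ge 2s\,\epsilon(1-\epsilon)/(s+1)$, and it exceeds $s/(2s+2)$ whenever $\epsilon>1/2$. We find all cases of equality. Each has an SU($2s+1$) symmetry, which therefore emerges from minimal entanglement even when the minimum is not zero. For $s\ge1$ the symmetry has two realizations, one of which is missed by the zero-entanglement condition. A bound with dimension-independent constants is also proved for any two irreducible representations of a compact connected semisimple group. As applications, we put error bounds on the predictions of entanglement suppression for spin-$3/2$ baryons and for the partners of the $T_{cc}(3875)^+$.
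\end{abstract}

\section{Introduction}

Low-energy hadron interactions show approximate symmetries that QCD itself does not have, Wigner's SU(4) being the oldest example~\cite{Wigner}. It has been conjectured that they originate in a suppression of the entanglement produced by the $S$-matrix~\cite{Beane2019,LowMehen}, as measured by its entanglement power $E$~\cite{ZZF,Zanardi}. In a real system neither the suppression nor the symmetry is exact. To test the conjecture, one must know how much symmetry breaking a given nonzero $E$ allows.

After its proposal for baryons~\cite{Beane2019}, entanglement suppression was studied for pions~\cite{BFV}, octet baryons~\cite{LLM}, heavy mesons~\cite{HCG} and decuplet baryons~\cite{Hu}. For arbitrary spin, Hu \textit{et al.}~\cite{Hu,Source} showed that $E=0$ precisely when the even-spin phase shifts coincide, the odd-spin ones coincide, and the two values differ by $0$ or $\pi/2$; see also Ref.~\cite{McGinnis}. These solutions are the Identity and SWAP gates. Low and McGinnis~\cite{LM} located a universal set of stationary points of $E$ and evaluated it for gates with two eigenvalues, while Duran~\cite{Duran} bounded it from above for symmetric gates. The work closest to ours is that of Beane and Farrell~\cite{BF}. They expressed $E$ through $6j$ symbols and proved that, to leading order near either gate, it is proportional to the squared distance from that gate. Earlier, Jonnadula \textit{et al.}~\cite{Jonnadula} found that fractional powers of SWAP minimize $E$ for two qubits at a fixed value of a different quantity, the gate typicality, and showed that they are stationary in higher dimensions.

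A local expansion does not say how small $E$ must be for the expansion to apply, and it does not exclude weakly entangling $S$-matrices far from both gates. Here we settle both questions by finding, for every spin, the optimal bound on the distance in terms of $E$ and all $S$-matrices that attain it (Theorem~\ref{thm:sharp}). We then allow unequal spins, general groups and channel mixing (Theorem~\ref{thm:general}), and return to the two hadron systems of Ref.~\cite{Source}. Throughout, the particles are distinguishable and the $S$-wave $S$-matrix is unitary. Whether QCD does suppress entanglement is not addressed.

\section{A sharp bound for arbitrary spin}\label{sec:sharp}

For two particles of spin $s\ge1/2$, let $\mathcal J_J$ project onto total spin $J$, and write
\begin{equation}\label{eq:S}
\hat S=\sum_{J=0}^{2s}\mathcal J_J\,e^{2i\delta_J},\qquad d=2s+1,\qquad n=d^2-1,\qquad E_*=\frac{s}{2(s+1)}.
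\end{equation}
Phase shifts are understood modulo $\pi$. We measure the departure from the Identity by
\begin{equation}\label{eq:eps}
\eI=\frac{d^2}{n}\left(1-\frac{|\Tr\hat S|^2}{d^4}\right)
=\frac{4}{d^2n}\sum_{J<J'}(2J+1)(2J'+1)\sin^2(\delta_J-\delta_{J'}).
\end{equation}
The same quantity for $\hat S\,\SWAP$ is called $\eS$; it has $\cos^2$ in place of $\sin^2$ when $J-J'$ is odd. We set $\epsilon=\min(\eI,\eS)$.

The entanglement power is the linear entropy $1-\Tr\rho_A^2$ of $\hat S|\psi_A\rangle\otimes|\psi_B\rangle$, averaged over independent Haar-random states. We use one known formula for it~\cite{ZZF,Zanardi,MaWang,LM}. Let $\hat S$ be any unitary on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$, and put $D=d_Ad_B$. Write its operator Schmidt decomposition as $\hat S=\sum_i\sqrt{Dw_i}\,X_i\otimes Y_i$, with orthonormal $X_i$ and orthonormal $Y_i$, so that $\sum_iw_i=1$. With $\Gamma$ the transpose on the second particle,
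\begin{equation}\label{eq:Zanardi}
E=\frac{D\,(1+1/D-P-Q)}{(d_A+1)(d_B+1)},\qquad P=\sum_iw_i^2,\qquad Q=\frac{\Tr[(\hat S^\Gamma\hat S^{\Gamma\dagger})^2]}{D^2}.
\end{equation}
For $d_A=d_B$, multiplying $\hat S$ by SWAP exchanges $P$ and $Q$. Since $\Gamma$ preserves the Hilbert--Schmidt norm $\|\cdot\|$, we also have
\begin{equation}\label{eq:Z}
Q-\frac1D=\frac{\|Z\|^2}{D^2},\qquad Z=(\hat S^\Gamma\hat S^{\Gamma\dagger})^\Gamma-\hat S\hat S^\dagger .
\end{equation}
For equal spins, Eq.~\eqref{eq:Zanardi} becomes
\begin{equation}\label{eq:xy}
\frac{E}{2E_*}=1-x-y,\qquad x=\frac{d^2P-1}{n},\qquad y=\frac{d^2Q-1}{n}.
\end{equation}

\paragraph{Multipole expansion.}
Choose traceless Hermitian matrices $T_1,\dots,T_n$ with $\Tr T_aT_b=\delta_{ab}$, each of definite tensor rank $L_a\in\{1,\dots,2s\}$. There are $2L+1$ of rank $L$. Those of rank one are $\sqrt{12/(dn)}\,t_i$, where $t_i$ are the spin matrices. The su($d$) structure constants, defined by $[T_a,T_b]=i\sum_cf_{abc}T_c$, are real and totally antisymmetric, and $\sum_{a,b}f_{abc}^2=2d$.

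We call a list $u_a$ a \emph{rank function} if it depends only on $L_a$. We write $\av u=\frac1n\sum_au_a$ and, for real $u$, $\Var u=\av{u^2}-\av u^2$. Each rank occurs once, so by Schur's lemma a rotationally invariant two-particle operator is a constant plus $\sum_au_aT_a\otimes T_a$ for some rank function $u$. In particular,
\begin{equation}\label{eq:multipole}
\hat S=z+\sum_am_a\,T_a\otimes T_a,\qquad z=\frac{\Tr\hat S}{d^2}.
\end{equation}
Put $\phi_a=|m_a|^2$ and $v=\Var\phi/d^2$. The relation $\Tr\hat S\hat S^\dagger=d^2$ gives $\av\phi=\eI$. The Schmidt weights are $|z|^2=1-n\eI/d^2$ and $\phi_a/d^2$, and summing their squares yields
\begin{equation}\label{eq:x}
x=(1-\eI)^2+v .
\end{equation}

To find $y$, insert Eq.~\eqref{eq:multipole} into Eq.~\eqref{eq:Z}. The terms containing $z$ cancel, leaving
\[
Z=-\sum_{a,b}m_am_b^*\;T_aT_b\otimes[T_a,T_b].
\]
The operator $\hat S^\Gamma$ and its adjoint commute with $U\otimes U^*$ for every rotation $U$. That representation is multiplicity free, so they commute with each other. Hence $Z$ is unchanged under $\hat S\to\hat S^\dagger$, that is, under $m\to m^*$, and we may replace $m_am_b^*$ by its real part. The latter is symmetric in $a,b$, so $T_aT_b$ may be replaced by $\frac12[T_a,T_b]$. Rotational invariance removes the terms $T_c\otimes T_{c'}$ with $c\ne c'$. Thus $Z=d\sum_cB_cT_c\otimes T_c$ with a rank function $B$, and
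\begin{equation}\label{eq:y}
y=\av{B^2},\qquad B_c=\frac1{2d}\sum_{a,b}f_{abc}^2\operatorname{Re}(m_am_b^*).
\end{equation}

\paragraph{An exact identity.}
Define the averaging operator
\[
(Ku)_a=\frac1{2d}\sum_{b,c}f_{abc}^2u_b=\frac1d\sum_bu_b\left[\Tr(T_a^2T_b^2)-\Tr(T_aT_bT_aT_b)\right].
\]
It preserves constants and means. Let $u$ be a real rank function with $\av u=0$. Then $\sum_bu_bT_b^2$ is invariant and traceless, so it vanishes. With $W=\sum_bu_bT_b\otimes T_b$, the remaining term reads $(Ku)_a=-\frac1d\Tr[(T_a\otimes T_a)W\SWAP]$. The operator $W\SWAP$ is invariant and has trace $\sum_bu_b=0$. Therefore $Ku$ is a rank function and $W\SWAP=-d\sum_a(Ku)_aT_a\otimes T_a$. As $W\SWAP$ and $W$ have the same norm, every real rank function satisfies
\begin{equation}\label{eq:K}
\Var(Ku)=\frac{\Var u}{d^2},\qquad \av{u\,(1-K)u}\ge\left(1-\frac1d\right)\Var u .
\end{equation}
The second relation follows from the first by the Cauchy--Schwarz inequality.

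Now set $A=K\phi$, so that $\av{A^2}=\eI^2+v$. Combining this with Eqs.~\eqref{eq:xy}, \eqref{eq:x} and~\eqref{eq:y} gives
\begin{equation}\label{eq:identity}
\frac{E}{2E_*}=2\eI(1-\eI)+\av{A^2-B^2}-2v .
\end{equation}

\paragraph{Positivity of the remainder.}
We next show that
\begin{equation}\label{eq:key}
\av{A^2-B^2}\ge\lambda v,\qquad \lambda=\begin{cases}5/2,&d=4,\\ 3,&d\ne4.\end{cases}
\end{equation}
For $d=2$ there is a single rank and both sides vanish, so let $d\ge3$. From the definitions,
\begin{equation}\label{eq:ApmB}
A_c\pm B_c=\frac1{4d}\sum_{a,b}f_{abc}^2\,|m_a\pm m_b|^2 .
\end{equation}
Since $|m_a+m_b|\,|m_a-m_b|\ge|\phi_a-\phi_b|$, the Cauchy--Schwarz inequality gives
\[
A_c^2-B_c^2\ge g_c^2,\qquad g_c=\frac1{4d}\sum_{a,b}f_{abc}^2\,|\phi_a-\phi_b| .
\]
Commutation with a spin matrix preserves the rank, so $g_c=0$ for the three $c$ of rank one. Applying Cauchy--Schwarz to the other $n-3$ entries, we obtain
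\begin{equation}\label{eq:g}
\av{A^2-B^2}\ge\frac{n}{n-3}\av g^2 .
\end{equation}

We estimate $\av g$ by the level-set method familiar from isoperimetric inequalities on graphs~\cite{Chung}. Let $\chi^\tau_a$ equal $1$ if $\phi_a>\tau$ and $0$ otherwise. Then $\phi=\int_0^\infty\chi^\tau\,{\rm d}\tau$ and $|\phi_a-\phi_b|=\int_0^\infty(\chi_a^\tau-\chi_b^\tau)^2\,{\rm d}\tau$. Consequently
\begin{equation}\label{eq:levels}
\av g=\int_0^\infty\av{\chi^\tau(1-K)\chi^\tau}\,{\rm d}\tau,\qquad
\sqrt{\Var\phi}\le\int_0^\infty\sqrt{\Var\chi^\tau}\,{\rm d}\tau ,
\end{equation}
where the second relation is the triangle inequality. By Eqs.~\eqref{eq:g} and~\eqref{eq:levels}, it suffices to prove
\begin{equation}\label{eq:sets}
\Lambda(\chi)\equiv\frac{d^2n}{n-3}\,\frac{\av{\chi(1-K)\chi}^2}{\Var\chi}\ge\lambda
\end{equation}
for the indicator $\chi$ of each nonempty proper set of ranks. Note that $\Lambda(\chi)=\Lambda(1-\chi)$. There are two cases.
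\begin{itemize}
\item The set or its complement is $\{1\}$. Take the former, so that $\av\chi=3/n$ and $\Var\chi=3(n-3)/n^2$. Among rank-one matrices the nonzero $f_{abc}^2$ equal $12/(dn)$. For $L_a=1$ this gives $(K\chi)_a=12/(d^2n)\le3/n$. Hence $\av{\chi(1-K)\chi}\ge\Var\chi$, and $\Lambda\ge3d^2/n>3$.
\item Both the set and its complement contain a rank $L\ge2$, which requires $d\ge4$. Each then contains at least five matrices, so $\Var\chi\ge5(n-5)/n^2$. Equation~\eqref{eq:K} gives
\[
\Lambda\ge5\,\frac{d-1}{d+1}\,\frac{d^2-6}{d^2-4}.
\]
The right-hand side increases with $d$. It equals $5/2$ at $d=4$ and $190/63>3$ at $d=5$.
\end{itemize}
This proves Eq.~\eqref{eq:key}, and Eq.~\eqref{eq:identity} now implies
\begin{equation}\label{eq:strong}
\frac{E}{2E_*}\ge2\eI(1-\eI)+(\lambda-2)\,v\ \ge\ 2\eI(1-\eI).
\end{equation}

\paragraph{Cases of equality.}
For $s=1/2$ equality always holds. Let $s\ge1$ and suppose that $E=4E_*\eI(1-\eI)$. Then $v=0$ by Eq.~\eqref{eq:strong}, and so $A_c^2=B_c^2$ for all $c$ by Eq.~\eqref{eq:identity}. In particular, $A=\sigma B$ on rank two for some sign $\sigma$. By Eq.~\eqref{eq:ApmB}, $m_a=\sigma m_b$ whenever $f_{abc}\ne0$ for some $c$ of rank two. Now $t_zt_++t_+t_z$ has rank two, $t_+^L$ has rank $L$, and
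\[
[t_zt_++t_+t_z,\,t_+^L]=2L\,t_+^{L+1}\ne0\qquad(1\le L<2s).
\]
All neighboring ranks are thus linked, and $m_a=m\,\sigma^{L_a}$ for a constant $m$.

Conversely, such coefficients give $v=0$ and $A_c=|m|^2$. For $\sigma=1$ we have $B_c=A_c$. For $\sigma=-1$ we use the antiunitary time reversal $\Theta$, which acts as $\Theta T_a\Theta^{-1}=(-1)^{L_a}T_a$. It forces $f_{abc}=0$ unless $L_a+L_b+L_c$ is odd, so $B_c=-(-1)^{L_c}A_c$. Equality holds in both cases.

To identify these $S$-matrices, recall that the singlet state is $d^{-1/2}\sum_i|i\rangle\otimes\Theta|i\rangle$. Taking traces against $T_a\otimes T_a$ gives
\[
\SWAP=\frac1d+\sum_aT_a\otimes T_a,\qquad d\,\mathcal J_0=\frac1d+\sum_a(-1)^{L_a}T_a\otimes T_a .
\]
Equality therefore holds exactly when $\hat S$ is a linear combination of $1$ and SWAP, or of $1$ and $\mathcal J_0$.

\paragraph{Far from both gates.}
The parabola in Eq.~\eqref{eq:strong} falls again beyond $\eI=1/2$, so a further argument is needed there. Suppose that $\epsilon>1/2$ and yet $E\le E_*$. Then $d\ge3$, because $\eI+\eS=1$ for $d=2$. We have $x+y\ge1/2$, and after multiplying by SWAP if necessary we may assume $x\ge1/4$. Let $p_0=|z|^2$, and let $p_L$ be the total Schmidt weight in rank $L$. Our assumption reads
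\begin{equation}\label{eq:Plarge}
P=\sum_{L=0}^{2s}\frac{p_L^2}{2L+1}\ge\frac14+\frac{3}{4d^2}.
\end{equation}

Unitarity limits $p_1$. The operator $\bm t\cdot\bm t=\sum_it_i\otimes t_i$ is traceless, and its eigenvalues $J(J+1)/2-n/4$ increase with $J$. Thus
\[
\Tr|\bm t\cdot\bm t|=2\max_j\sum_{J<j}(2J+1)\left[\frac n4-\frac{J(J+1)}2\right]=\max_j\frac{j^2(d^2-j^2)}2\le\frac{d^4}8 .
\]
The rank-one coefficient in Eq.~\eqref{eq:multipole} is $\frac4{dn}\Tr(\hat S\,\bm t\cdot\bm t)$, so its modulus is at most $d^3/(2n)$. Hence $p_1\le3r/4$, where $r=d^4/n^2\le81/64$.

If $p_0\le1/4$, each term of $P$ with $L\ne1$ is at most $p_L/4$. Using $0<r-1<2r/d^2$ and $r^2<2$, we would get
\[
P\le\frac{p_1^2}3+\frac{1-p_1}4\le\frac14+\frac3{16}r(r-1)<\frac14+\frac3{4d^2},
\]
contrary to Eq.~\eqref{eq:Plarge}. So $p_0>1/4$. Since also
\[
P\le p_0^2+\frac{(1-p_0)^2}3=\frac14+\frac43\left(p_0-\frac14\right)^2,
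\]
Eq.~\eqref{eq:Plarge} forces $p_0\ge\frac14+\frac3{4d}$. The quantity $\xi=1-\eI=(d^2p_0-1)/n$ therefore satisfies
\[
\frac{d+4}{4(d+1)}\le\xi<\frac12 .
\]
Inserting $v=x-\xi^2\ge\frac14-\xi^2$ into Eq.~\eqref{eq:strong}, we find
\[
\frac E{2E_*}\ge\frac12+\left(\frac12-\xi\right)\left[\lambda\left(\frac12+\xi\right)-2\right].
\]
The square bracket is positive: for $d=4$ we have $\lambda=5/2$ and $\xi\ge2/5$, and otherwise $\lambda=3$ and $\xi>1/4$. This contradicts $E\le E_*$.

\medskip
Collecting these steps, we have proved the following.

\begin{theorem}\label{thm:sharp}
For every spin $s\ge1/2$ and all phase shifts,
\begin{equation}\label{eq:main}
E\ge4E_*\,\eI(1-\eI).
\end{equation}
Equality holds if and only if at least one of the following is true:
\begin{itemize}
\item[\rm(A)] all even-$J$ phase shifts are equal, and all odd-$J$ phase shifts are equal;
\item[\rm(B)] all phase shifts with $J\ge1$ are equal.
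\end{itemize}
The same holds for $\eS$, with {\rm(A)} and {\rm(B)} applied to $\hat S\,\SWAP$. Moreover, $E>E_*$ whenever $\epsilon>1/2$. Consequently,
\begin{equation}\label{eq:stab}
E\le E_*\quad\Longrightarrow\quad\epsilon\le\frac12\left(1-\sqrt{1-E/E_*}\right).
\end{equation}
\end{theorem}

In family (A), Eq.~\eqref{eq:eps} gives $\eI=1-\eS=\sin^2(\delta_0-\delta_1)$. The bound~\eqref{eq:stab} is thus attained for every spin and every $E\in[0,E_*]$. At $E=0$ it reduces to the condition of Refs.~\cite{Hu,Source}. Equations~\eqref{eq:xy} and~\eqref{eq:x} with $y\ge0$ supply an upper bound as well, so that
\[
4E_*\,\epsilon\,(1-\epsilon)\le E\le4E_*\,\epsilon\,(1-\epsilon/2).
\]
The common leading term is the local result of Ref.~\cite{BF}, whose relative error is now bounded by $\epsilon$ for all spins. The theorem also fixes the barrier between the two gates. Any continuous path of phase shifts from the Identity to SWAP crosses $\eI=1/2$ and hence reaches $E\ge E_*$, while the path within family (A) never exceeds $E_*$.

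The equality cases have a physical meaning. At momentum $k$, the unpolarized cross section is the sum of a coherent part $\pi|z-1|^2/k^2$ and a spin-incoherent part
\[
\sigma_{\rm inc}=\frac{\pi}{k^2}\left(1-|z|^2\right)=\frac{\pi n}{k^2d^2}\,\eI .
\]
Minimizing $E$ at any fixed $\sigma_{\rm inc}$ with $\eI\le1$ thus produces an SU($2s+1$) symmetry. In family (A), $\hat S$ commutes with $U\otimes U$ for all $U\in{\rm SU}(d)$. In family (B), it commutes with $U\otimes\Theta U\Theta^{-1}$, so that the two particles transform in conjugate representations, as in certain antiferromagnetic chains~\cite{Affleck}. Here $\eI=4\sin^2(\delta_0-\delta_1)/d^2$, so the two families are degenerate minima for $\eI\le4/d^2$. For $s\ge1$, family (B) reaches $E=0$ only at the Identity, which is why the zero-entanglement condition does not reveal it. The values of $E$ along either family also follow from Ref.~\cite{LM}; the new statement is that these are the global minima, and the only ones.

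\section{A general result for arbitrary representations}

Let $G$ be a compact connected semisimple Lie group, and let $R_A$ and $R_B$ be unitary irreducible representations of dimensions $d_A,d_B\ge2$. Let $\hat S$ be any unitary commuting with $R_A\otimes R_B$. This covers unequal spins, as well as mixing between repeated representations such as the two octets in $\bm8\otimes\bm8$. If $R_A$ and $R_B$ are equivalent, we identify them and put $q=|\Tr(\hat S\,\SWAP)|^2/D^2$; otherwise we put $q=0$. Define
\[
p=\frac{|\Tr\hat S|^2}{D^2},\qquad\eta=1-\max(p,q),\qquad\mathcal N=\frac{D}{(d_A+1)(d_B+1)}\ge\frac49 .
\]
Multiplying by SWAP if necessary, we may assume $p\ge q$.

Every $G$-multiplet of traceless one-particle matrices has dimension at least three. Indeed, one-dimensional representations of $G$ are trivial, and Schur's lemma excludes a traceless singlet. A two-dimensional irreducible representation is the doublet of an SU(2) factor of the universal cover of $G$. The center acts nontrivially on a doublet but trivially on matrices, so this is excluded too.

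Both partial traces of $\hat S$ are multiples of the identity. Hence $\hat S=z+N$, where $|z|^2=p$, $\|N\|^2=D\eta$, and $N$ is a sum of tensor products of traceless matrices. The coefficient matrix of $N$ intertwines the two actions of $G$. Each nonzero Schmidt weight from $N$ is then at least threefold degenerate, and so is at most $\eta/3$. This gives
\begin{equation}\label{eq:Pgen}
(1-\eta)^2\le P\le(1-\eta)^2+\eta^2/3 .
\end{equation}
In Eq.~\eqref{eq:Z} the terms containing $z$ again cancel. Thus $Z=(N^\Gamma N^{\Gamma\dagger})^\Gamma-NN^\dagger$ has norm at most $2\|N\|^2$, and
\begin{equation}\label{eq:Qgen}
0\le Q-1/D\le4\eta^2 .
\end{equation}
We also have $Q\le1/2$, as can be seen in the two cases separately.
\begin{itemize}
\item Inequivalent representations: $R_A\otimes R_B^*$ contains no singlet. All eigenvalues of the invariant density matrix $\hat S^\Gamma\hat S^{\Gamma\dagger}/D$ are then degenerate, so $Q\le1/2$.
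\item Equal representations of dimension $d$: let $\mathcal P_\pm=(1\pm\SWAP)/2$. From $|\Tr\hat S\mathcal P_\pm|\le d(d\pm1)/2$ we get
\[
p+q=\frac2{D^2}\left(|\Tr\hat S\mathcal P_+|^2+|\Tr\hat S\mathcal P_-|^2\right)\le1+\frac1D ,
\]
and hence $q\le5/8$. The argument for Eq.~\eqref{eq:Pgen}, applied to $\hat S\,\SWAP$, gives $Q\le q^2+(1-q)^2/3\le7/16$.
\end{itemize}
Equation~\eqref{eq:Zanardi} now yields $E/\mathcal N\ge2\eta-\frac43\eta^2-\min(4\eta^2,\frac12)$. For $\eta\le1/\sqrt8$, this is at least $(2-\frac43\sqrt2)\eta\ge\eta/9$. On $[1/\sqrt8,1]$ it is concave and exceeds $\eta/9$ at both ends. The lower bounds in Eqs.~\eqref{eq:Pgen} and~\eqref{eq:Qgen} limit $E$ from above, and we arrive at the following.

\begin{theorem}\label{thm:general}
For any $G$, $R_A$, $R_B$ and $\hat S$ as above,
\begin{equation}
\max\left(\frac\eta9,\ 2\eta-\frac{16}3\eta^2\right)\le\frac E{\mathcal N}\le2\eta-\eta^2 .
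\end{equation}
\end{theorem}

Weak entanglement is thus equivalent to closeness to the Identity or SWAP, uniformly in the group and the representations. For inequivalent representations only the Identity is available, even approximately. The leading coefficient $2$ is exact; we do not claim that the other constants are optimal.

The sharp inequality~\eqref{eq:main}, with $E_*=(d-1)/(2d+2)$, also holds for $R_A=R_B=R$ of dimension $d\ge5$, provided $R\otimes R^*$ is multiplicity free and its components are self-conjugate. An example is the SU(3) decuplet, with $\bm{10}\otimes\overline{\bm{10}}=\bm1\oplus\bm8\oplus\bm{27}\oplus\bm{64}$. Under these assumptions, Eqs.~\eqref{eq:multipole}--\eqref{eq:identity} and \eqref{eq:ApmB}--\eqref{eq:levels} hold with multiplets in place of ranks and the generators of $G$ in place of the spin matrices. Every nonconstant indicator has $\Var\chi\ge3(n-3)/n^2$. Equation~\eqref{eq:K} then gives $\Lambda\ge3(d-1)/(d+1)\ge2$, which is all that Eq.~\eqref{eq:identity} requires.

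\section{Spin-$3/2$ baryon scattering}

In the SU(3) limit, decuplet-decuplet scattering has eight $S$-wave phase shifts $\delta_{JF}$. Fermi statistics pairs $J=0,2$ with $F=\bm{27},\bm{28}$, and $J=1,3$ with $F=\overline{\bm{10}},\bm{35}$~\cite{Hu,Source}. All eight occur in $\Delta\Sigma^*$ scattering. At total isospin $I=5/2$, $3/2$ and $1/2$, its $S$-matrix has the form~\eqref{eq:S}, with the even and odd spins in
\[
(F,F')=(\bm{28},\bm{35}),\quad(\bm{27},\bm{35}),\quad(\bm{27},\overline{\bm{10}}),
\]
respectively. Let $E_I$ be the corresponding entanglement power. Here $E_*=3/10$.

By Eq.~\eqref{eq:eps}, $\eI$ is $d^2/n$ times the variance of $e^{2i\delta_J}$ with weights $(2J+1)/d^2$. We split this variance into parts within and between the even and odd channels, whose means are
\[
\alpha_F=\frac{e^{2i\delta_{0F}}+5e^{2i\delta_{2F}}}6,\qquad\beta_{F'}=\frac{3e^{2i\delta_{1F'}}+7e^{2i\delta_{3F'}}}{10}.
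\]
For $E_I\le3/10$, Eq.~\eqref{eq:stab} becomes
\begin{equation}\label{eq:decuplet}
\frac29\sin^2(\delta_{0F}-\delta_{2F})+\frac{14}{25}\sin^2(\delta_{1F'}-\delta_{3F'})+\frac14\min_\pm|\alpha_F\pm\beta_{F'}|^2
\le\frac{1-\sqrt{1-10E_I/3}}2 .
\end{equation}
When all three $E_I$ vanish, taking the minus sign in every sector gives the SU(40) solution of Refs.~\cite{Hu,Source}, and taking the plus sign gives their ${\rm SU}(4)\times{\rm SU}(10)$ solution. Equation~\eqref{eq:decuplet} bounds the violation of these relations, sector by sector, at nonzero entanglement.

The theorem also allows a test when only some phase shifts are known. Suppose that $\delta_{0F}-\delta_{2F}=\pi/2$, as for a unitary $J=0$ channel and a free $J=2$ channel. Then $|\Tr\hat S|$ and $|\Tr(\hat S\,\SWAP)|$ are at most $14$, so $\epsilon\ge1/4$. Whatever the odd-spin phase shifts are, it follows that
\[
E_I\ge\frac9{40}.
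\]
This value is reached in family (B). For $F=\bm{28}$, the two phase shifts needed are those of $\Omega\Omega$ scattering.

\section{Heavy meson scattering}

The $S$-wave $D^{*+}D^{*0}$ $S$-matrix has the form~\eqref{eq:S} with $s=1$ and $E_*=1/4$. Its phase shifts $\delta_{0*}$ and $\delta_{2*}$ are isovector, and $\delta_{1*}$ is isoscalar. As in Refs.~\cite{HCG,Source}, we take $\delta_{1*}=\pi/2$, an input motivated by heavy-quark spin symmetry and the near-threshold $T_{cc}(3875)^+$~\cite{LHCb}. Exact suppression then requires both isovector phase shifts to equal $\pi/2$, or both to vanish.

Two values $u,u'$ with weights $w,w'$ contribute at least $ww'|u-u'|^2/(w+w')$ to a variance. We apply this to the pairs $J=1,2$ and $J=0,2$. For $E\le1/4$, Eq.~\eqref{eq:stab} gives
\begin{align}
\min\left(\cos^2\delta_{2*},\,\sin^2\delta_{2*}\right)&\le\frac8{15}\left(1-\sqrt{1-4E}\right),\\
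\sin^2(\delta_{0*}-\delta_{2*})&\le\frac65\left(1-\sqrt{1-4E}\right).
\end{align}
For example, $E\le0.01$ places $\delta_{2*}$ within $6^\circ$ of either $\pi/2$ or $0$, and $\delta_{0*}$ within $9^\circ$ of $\delta_{2*}$. The two scenarios of Refs.~\cite{HCG,Source}, nearly unitary isovector channels that could host partners of the $T_{cc}(3875)^+$ or nearly free ones, therefore survive approximate suppression. Given the isoscalar input, a measured or lattice phase shift outside these windows would exclude suppression at that level.

\end{document}
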